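\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{in}_1}}
\newcommand{\inr}{\operatorname{\mathsf{in}_2}}
\newcommand{\out}{\operatorname{\mathsf{out}}}
\newcommand{\tuo}{\operatorname{\mathsf{out}^{-1}}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\title{Elgot Monads as Retracts, by Exchanging Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

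\begin{abstract}
Goncharov, Schr\"oder, Rauch and Pir\'og characterize iteratable Elgot monads as
the iteration-congruent retracts of guarded iterative monads. We give a short,
self-contained proof. The main direction says that an Elgot monad is such a
retract of its coinductive resumption transform. We obtain it from one identity,
which comes from exchanging two nested loops, and we need neither dinaturality,
nor the Beki\'c identity, nor parametrized monads. We prove the converse for
retractions with a natural section. The published statement also admits
non-natural sections, although its proof uses naturality; we show that in this
generality the converse is false, already over sets.
\end{abstract}

\maketitle

\section{Introduction}

A recursive definition over a monad $S$ is a morphism $f\colon X\to S(Y+X)$, with
$X$ the variables being defined and $Y$ the possible results. There are two
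established ways to give it a meaning. A \emph{guarded iterative monad} accepts
only definitions whose recursive calls are protected by a guard, and solves these
uniquely. An \emph{Elgot monad} accepts all definitions, even $x=x$, and selects
solutions subject to four laws. The two are linked by the \emph{coinductive
resumption transform}
\[
  S^\nu Y=\nu\gamma.\,S(Y+\gamma),
\]
whose inhabitants are $S$-computations interrupted by delays, which serve as
guards. One calls $S$ \emph{iteratable} if these final coalgebras exist. The main
theorem of Goncharov, Schr\"oder, Rauch and Pir\'og~\cite[Theorem~5.7]{GSRP19}
makes two assertions about an iteratable monad $S$:
\begin{itemize}
\item[(A)] if $S$ is an Elgot monad, then it is an iteration-congruent retract of
  a guarded iterative monad, namely of $S^\nu$;
\item[(B)] if $S$ is an iteration-congruent retract of a guarded iterative monad,
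  then it is an Elgot monad.
\end{itemize}

The substance lies in (A), where one must show that the map
$\rho\colon S^\nu\to S$ erasing delays respects both composition and iteration.
The published proof first develops guardedness for parametrized monads, and
derives the Beki\'c identity and then dinaturality from the Elgot laws. It then
treats composition and iteration in two separate calculations, each of which uses
dinaturality.

Our proof rests on the following observation. Running a guarded definition over
$S^\nu$ and erasing delays involves two loops, one through recursive calls and
one through delays. By the codiagonal law, they can be nested in either order. If
the delay loop is the inner one, it computes $\rho$. If the call loop is the
inner one, guardedness stops it after one round, and it computes the coalgebra
that defines the unique solution. Comparing the two gives a single identity
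(Lemma~\ref{lem:exchange}). Applying uniformity to it shows that $\rho$ respects
iteration, and applying the fixpoint law shows that $\rho$ respects composition.

Assertion (B) needs a correction. The definition of retraction
in~\cite[Definition~5.3]{GSRP19} expressly allows the section to be non-natural,
but the proof that uniformity passes to retracts~\cite[Theorem~5.6]{GSRP19} uses
its naturality. We show that (B) is false as printed (Theorem~\ref{thm:counter}).
Thus we prove (A) in full, with a natural section; we prove (B) for natural
sections; and for arbitrary sections we prove all Elgot laws except uniformity,
which can fail. In particular, the characterization holds once sections are
required to be natural (Theorem~\ref{thm:main}).

Sections~\ref{sec:prelim} and~\ref{sec:defs} fix notation and definitions. The
proof occupies Sections~\ref{sec:res} and~\ref{sec:main}, and uses no outside
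results. The counterexample, on which the proof does not depend, is in
Section~\ref{sec:counter}. Sections~\ref{sec:related} and~\ref{sec:concl} discuss
earlier work and conclude.

\section{Preliminaries}\label{sec:prelim}

Let $\BC$ be a category with finite coproducts, with injections $\inl,\inr$ and
initial object $\emptyset$. Composition in $\BC$ is written as juxtaposition. For
a monad $(S,\eta,(-)^\star)$ on $\BC$, we write $g\cdot f=g^\star f$ for Kleisli
composition and $\iota_1=\eta\inl$, $\iota_2=\eta\inr$ for the Kleisli
injections. Juxtaposition binds more tightly than $\cdot$. We use the rules
\[
  (g\cdot f)h=g\cdot fh,\qquad g\cdot(Sh)f=gh\cdot f,\qquad
  (Sh)(g\cdot f)=(Sh)g\cdot f,\qquad k\cdot[f,g]=[k\cdot f,k\cdot g]
\]
without comment. A \emph{monad morphism} is a family $\rho_X\colon TX\to SX$ with
$\rho\eta=\eta$ and $\rho g^\star=\rho g\cdot\rho$ for all $g\colon X\to TY$; it
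then preserves Kleisli composition.

Let $S$ be iteratable. We write $\out\colon S^\nu Y\to S(Y+S^\nu Y)$ for the
final coalgebra, which is invertible by Lambek's lemma. For
$d\colon V\to S(Y+V)$, we write $\coit d\colon V\to S^\nu Y$ for the unique $t$
with $\out t=S(\id+t)\,d$. The monad structure of $S^\nu$ is due to
Uustalu~\cite{Uustalu03}; we recall the argument for completeness.

\begin{proposition}\label{prop:monad}
For each $a\colon X\to S^\nu Y$ there is a unique
$a^\sharp\colon S^\nu X\to S^\nu Y$ with
\begin{equation}\label{eq:lift}
  \out a^\sharp=[\out a,\iota_2a^\sharp]\cdot\out.
\end{equation}
With this lifting and the unit $\eta^\nu=\tuo\iota_1$, $S^\nu$ is a monad.
\end{proposition}

\begin{proof}
Put $j=S(\id+\inr)\out$ and equip $S^\nu X+S^\nu Y$ with the coalgebra structure
$[[ja,\iota_2\inl]\cdot\out,\,j]$. Then $[u,v]$ is a coalgebra morphism into
$S^\nu Y$ iff $v=\id$ and $u$ satisfies~\eqref{eq:lift} in place of $a^\sharp$.
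So $a^\sharp$ exists uniquely. The law $a^\sharp\eta^\nu=a$ is immediate
from~\eqref{eq:lift}. The other two laws hold because $\id$ and
$b^\sharp a^\sharp$ satisfy the equations defining $(\eta^\nu)^\sharp$ and
$(b^\sharp a)^\sharp$, respectively.
\end{proof}

For $S^\nu h=(\eta^\nu h)^\sharp$, equation~\eqref{eq:lift} says that $\out$ is
natural:
\begin{equation}\label{eq:map}
  \out(S^\nu h)=S(h+S^\nu h)\out,\qquad\text{that is,}\qquad
  S^\nu h=\coit\bigl(S(h+\id)\out\bigr).
\end{equation}

\section{Guarded Monads and Their Retracts}\label{sec:defs}

The notions in this section are those of~\cite{GSRP19}. A \emph{summand} $\sigma$
of $Y$ is a coproduct injection into $Y$, given together with the complementary
injection $\bar\sigma$. A \emph{solution} of $f\colon X\to T(Y+X)$ is a morphism
$s\colon X\to TY$ with $s=[\eta,s]\cdot f$.

\begin{definition}[Guarded iterative monad]
A monad $T$ is \emph{guarded} if, for each summand $\sigma$ of each $Y$, certain
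morphisms $X\to TY$ are designated \emph{$\sigma$-guarded}, subject to the
following rules, in which $+$ ranges over all coproducts.
\begin{itemize}
\item[\textbf{(trv)}] Every morphism $(T\inl)f\colon X\to T(Y+Z)$ is
  $\inr$-guarded.
\item[\textbf{(par)}] If $f$ and $g$ are $\sigma$-guarded, then so is $[f,g]$.
\item[\textbf{(cmp)}] If $f\colon X\to T(Y+Z)$ is $\inr$-guarded,
  $g\colon Y\to TV$ is $\sigma$-guarded and $h\colon Z\to TV$ is arbitrary, then
  $[g,h]\cdot f$ is $\sigma$-guarded.
\end{itemize}
It is \emph{guarded iterative} if every $\inr$-guarded $f\colon X\to T(Y+X)$ has
exactly one solution, denoted $f^\ddagger$. It is \emph{totally guarded} if all
morphisms are guarded in all summands.
\end{definition}

\begin{definition}[Elgot monad]
A \emph{(complete) Elgot monad} is a totally guarded monad $S$ with an operator
taking each $f\colon X\to S(Y+X)$ to some $f^\dagger\colon X\to SY$, such that the
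following laws hold.
\begin{itemize}
\item \emph{Fixpoint:} $f^\dagger=[\eta,f^\dagger]\cdot f$.
\item \emph{Naturality:}
  $g\cdot f^\dagger=([\iota_1\cdot g,\iota_2]\cdot f)^\dagger$ for
  $g\colon Y\to SZ$.
\item \emph{Codiagonal:} $(S[\id,\inr]f)^\dagger=f^{\dagger\dagger}$ for
  $f\colon X\to S((Y+X)+X)$.
\item \emph{Uniformity:} if $fh=S(\id+h)\,g$, where $h\colon Z\to X$ and
  $g\colon Z\to S(Y+Z)$, then $f^\dagger h=g^\dagger$.
\end{itemize}
\end{definition}

\begin{definition}[Iteration-congruent retraction]
Let $T$ be guarded iterative and $S$ totally guarded. A monad morphism
$\rho\colon T\to S$ is an \emph{iteration-congruent retraction}, with
\emph{section} a family $\upsilon_X\colon SX\to TX$, if
\begin{itemize}
\item[(R1)] $\rho\upsilon=\id$;
\item[(R2)] for every $f\colon X\to SY$, the morphism $\upsilon f$ is guarded in
  every summand of $Y$;
\item[(R3)] $\rho f=\rho g$ implies $\rho f^\ddagger=\rho g^\ddagger$, for all
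  $\inr$-guarded $f,g\colon X\to T(Y+X)$.
\end{itemize}
We say so explicitly whenever $\upsilon$ is required to be natural in $X$.
\end{definition}

\section{Guarded Iteration on Resumptions}\label{sec:res}

Let $S$ be any iteratable monad. As in~\cite{GSRP19}, we call
$f\colon X\to S^\nu Y$ \emph{$\sigma$-guarded} if
$\out f=S(\bar\sigma+\id)\,f'$ for some $f'$, which we call a \emph{witness}.
Informally, $f$ returns no result in $\sigma$ before its first delay.

\begin{lemma}
With this notion, $S^\nu$ is a guarded monad.
\end{lemma}

\begin{proof}
Rule \textbf{(trv)} follows from~\eqref{eq:map}, and \textbf{(par)} by copairing
witnesses. For \textbf{(cmp)}, let $f',g'$ be witnesses for $f,g$ and put
$u=[g,h]^\sharp$. By~\eqref{eq:lift},
\[
  \out uf=[\out g,\iota_2u]\cdot f'
         =S(\bar\sigma+\id)\bigl([g',\iota_2u]\cdot f'\bigr).\qedhere
\]
\end{proof}

Now let $f\colon X\to S^\nu(Y+X)$ be $\inr$-guarded, and put $W=S^\nu(Y+X)$. A
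witness is a morphism $f'\colon X\to S(Y+W)$ with $\out f=S(\inl+\id)\,f'$. It
determines a coalgebra
\begin{equation}\label{eq:c}
  c=[[\iota_1,f'],\iota_2]\cdot\out\colon\ W\to S(Y+W).
\end{equation}

\begin{proposition}\label{prop:solve}
The morphism $f$ has exactly one solution $f^\ddagger$, and
$[\eta^\nu,f^\ddagger]^\sharp=\coit c$. In particular, $S^\nu$ is guarded
iterative.
\end{proposition}

\begin{proof}
Consider the following conditions on $s\colon X\to S^\nu Y$ and
$t\colon W\to S^\nu Y$:
\begin{align}
  \out t&=[[\iota_1,\out s],\iota_2t]\cdot\out,
     &&\text{that is, } t=[\eta^\nu,s]^\sharp;\tag{i}\\
  \out t&=[[\iota_1,S(\id+t)f'],\iota_2t]\cdot\out,
     &&\text{that is, } t=\coit c;\tag{ii}\\
  \out s&=S(\id+t)f'.\tag{iii}
\end{align}
Under (i) we have $\out tf=[\iota_1,\iota_2t]\cdot f'=S(\id+t)f'$, so (iii) says
that $s=tf$, i.e.\ that $s$ is a solution. Under (iii), equations (i) and (ii)
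coincide. Solutions therefore correspond to pairs $(s,t)$ satisfying (ii) and
(iii). There is exactly one such pair, since (ii) defines $t$ and (iii) then
defines $s$.
\end{proof}

\section{Elgot Monads as Retracts}\label{sec:main}

Let $S$ be an iteratable Elgot monad. Following~\cite{GSRP19}, we put
\[
  \rho=\out^\dagger\colon S^\nu Y\to SY,\qquad\qquad
  \upsilon=\tuo\iota_2\tuo(S\inl)\colon SY\to S^\nu Y.
\]
For every coalgebra $d$ and every $h\colon Y\to Z$, uniformity and naturality
give, respectively,
\begin{equation}\label{eq:rho}
  \rho\coit d=d^\dagger\qquad\text{and}\qquad
  (Sh)\rho=\bigl(S(h+\id)\out\bigr)^\dagger.
\end{equation}
By~\eqref{eq:map}, it follows that $\rho$ is natural:
$\rho(S^\nu h)=(Sh)\rho$. The next lemma is the core of the proof.

\begin{lemma}[Loop exchange]\label{lem:exchange}
Let $f\colon X\to S^\nu(Y+X)$ be $\inr$-guarded and
$t=[\eta^\nu,f^\ddagger]^\sharp$. Then
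\[
  \rho t=\bigl(S(\id+f)\,\rho\bigr)^\dagger.
\]
\end{lemma}

\begin{proof}
Let $W$, $f'$ and $c$ be as in~\eqref{eq:c}. The morphism
$\out\colon W\to S((Y+X)+W)$ has three exits: results, calls and delays. Sending
calls back to $W$ along $f$, we define $p,q\colon W\to S((Y+W)+W)$ by
\begin{align*}
  p&=S[[\inl\inl,\ \inl\inr f],\ \inr]\out &&\text{(delays form the inner loop),}\\
  q&=S[[\inl\inl,\ \inr f],\ \inl\inr]\out &&\text{(calls form the inner loop).}
\end{align*}
They differ only in the order of the two copies of $W$. Hence
$S[\id,\inr]\,p=S[\id,\inr]\,q$, and the codiagonal law gives
$p^{\dagger\dagger}=q^{\dagger\dagger}$.

We compute the two inner loops. Since $p=S((\id+f)+\id)\out$, we have
$p^\dagger=S(\id+f)\,\rho$ by~\eqref{eq:rho}. For $q$, the fixpoint law reads
\[
  q^\dagger=[[\iota_1,q^\dagger f],\iota_2]\cdot\out.
\]
Precomposing with $f$ and using $\out f=S(\inl+\id)f'$ yields
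$q^\dagger f=[\iota_1,\iota_2]\cdot f'=f'$. The displayed equation thus becomes
$q^\dagger=c$. By Proposition~\ref{prop:solve} and~\eqref{eq:rho},
\[
  \rho t=\rho\coit c=c^\dagger=q^{\dagger\dagger}=p^{\dagger\dagger}
        =\bigl(S(\id+f)\,\rho\bigr)^\dagger.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:A}
For every iteratable Elgot monad $S$, the family $\rho\colon S^\nu\to S$ is an
iteration-congruent retraction with natural section $\upsilon$. Moreover,
$\rho f^\ddagger=(\rho f)^\dagger$ for all $\inr$-guarded
$f\colon X\to S^\nu(Y+X)$.
\end{theorem}

\begin{proof}
Let $f$ and $t$ be as in Lemma~\ref{lem:exchange} and put $r=S(\id+f)\,\rho$, so
that $\rho t=r^\dagger$ and $tf=f^\ddagger$.

\emph{Iteration.} As $rf=S(\id+f)(\rho f)$, uniformity gives
$(\rho f)^\dagger=r^\dagger f=\rho tf=\rho f^\ddagger$. This implies (R3).

\emph{Lifting.} The fixpoint law for $r$ gives
$\rho t=[\eta,\rho t]\cdot r=[\eta,\rho f^\ddagger]\cdot\rho$. Given
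$a\colon X\to S^\nu Y$, apply this to $f=(S^\nu\inl)a$, which is guarded by
\textbf{(trv)} and has the solution $a$. Then $a^\sharp=t(S^\nu\inr)$, so by
naturality of $\rho$,
\[
  \rho a^\sharp=[\eta,\rho a]\cdot\rho(S^\nu\inr)
               =[\eta,\rho a]\cdot(S\inr)\rho=\rho a\cdot\rho.
\]

\emph{Unit and section.} The fixpoint law for $\out$ says that
$\rho\tuo=[\eta,\rho]^\star$. Hence $\rho\eta^\nu=\eta$ and
$\rho\upsilon=\rho\tuo(S\inl)=\eta^\star=\id$. Condition (R2) holds because
$\out\upsilon$ factors through $\iota_2=S(\bar\sigma+\id)\,\iota_2$, for every
$\sigma$. Finally, $\upsilon$ is natural by~\eqref{eq:map}.
\end{proof}

For the converse we do not need $S$ to be iteratable.

\begin{theorem}\label{thm:B}
Let $\rho\colon T\to S$ be an iteration-congruent retraction with section
$\upsilon$. Then the operator $f^\dagger=\rho(\upsilon f)^\ddagger$ on $S$
satisfies the fixpoint, naturality and codiagonal laws. If $\upsilon$ is natural,
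it also satisfies uniformity.
\end{theorem}

\begin{proof}
One observation settles all guardedness conditions: for $f\colon X\to SZ$ and
$k\colon Z\to TV$, the morphism $k\cdot\upsilon f$ is guarded in every summand
$\sigma$ of $V$. Indeed, regard $Z$ as a coproduct $\emptyset+Z$. Then
$\upsilon f$ is $\inr$-guarded by (R2), and $!\colon\emptyset\to TV$ is
$\sigma$-guarded by \textbf{(trv)}, so \textbf{(cmp)} applies to
$[!,k]\cdot\upsilon f=k\cdot\upsilon f$. Next, (R3) applied to $e$ and
$\upsilon\rho e$ shows that
\begin{equation}\label{eq:transfer}
  \rho s=(\rho e)^\dagger\quad
  \text{whenever $s$ is a solution of a morphism $e$ of the form
  $k\cdot\upsilon f$.}
\end{equation}
Now let $f$ be as in the respective law and put $n=(\upsilon f)^\ddagger$. Thus
$\rho n=f^\dagger$ and $n=[\eta,n]\cdot\upsilon f$.

\emph{Fixpoint.} Apply $\rho$ to the last equation.

\emph{Naturality.} The morphism $s=\upsilon g\cdot n$ satisfies
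$s=[\upsilon g,s]\cdot\upsilon f$, so it solves
$[\iota_1\cdot\upsilon g,\iota_2]\cdot\upsilon f$. By~\eqref{eq:transfer},
$g\cdot f^\dagger=\rho s=([\iota_1\cdot g,\iota_2]\cdot f)^\dagger$.

\emph{Codiagonal.} As $n$ has the form $k\cdot\upsilon f$, it has a solution $s$.
Then $s=[\eta,s]\cdot n=[[\eta,s],s]\cdot\upsilon f$, so $s$ also solves
$[\eta,\iota_2]\cdot\upsilon f$. Using~\eqref{eq:transfer} twice, we get
$f^{\dagger\dagger}=\rho s=(S[\id,\inr]f)^\dagger$.

\emph{Uniformity.} If $fh=S(\id+h)\,g$ and $\upsilon$ is natural, then
$\upsilon fh=T(\id+h)\,\upsilon g$. Hence $nh=[\eta,nh]\cdot\upsilon g$, so
$nh=(\upsilon g)^\ddagger$ and $f^\dagger h=g^\dagger$.
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} together give the characterization.

\begin{theorem}\label{thm:main}
A totally guarded iteratable monad $S$ carries an Elgot monad structure iff there
are a guarded iterative monad $T$ and an iteration-congruent retraction $T\to S$
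with a natural section. In that case one can take $T=S^\nu$.\qed
\end{theorem}

The two constructions match: starting from an Elgot monad, the operator induced
by the retraction of Theorem~\ref{thm:A} is the original one, since
$\rho(\upsilon f)^\ddagger=(\rho\upsilon f)^\dagger=f^\dagger$.

\section{Non-Natural Sections}\label{sec:counter}

We now show that the word `natural' cannot be deleted from
Theorem~\ref{thm:main}. Here, and only here, we rely on two standard results.
\begin{itemize}
\item Suppose the Kleisli hom-sets of a monad are $\omega$-cpos with least
  elements $\bot$, Kleisli composition is continuous, and $\bot h=\bot$ and
  $g\cdot\bot=\bot$ for all $h,g$. Then least solutions make it an Elgot
  monad~\cite{GSRJ18,GMR16}.
\item A functor $F\colon\Set\to\Set$ has a final coalgebra if each element of each
  $FX$ lies in the image of $FZ$ for some countable
  $Z\subseteq X$~\cite{Barr93,AP04}.
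\end{itemize}

Let $EX$ be the set of finite and infinite ordered trees whose inner nodes are
ternary and labelled $\sa$ or $\sbb$, and whose leaves are labelled in
$X+\{\bot\}$. Substitution makes $E$ a monad on $\Set$. Order trees by allowing
$\bot$-leaves to be replaced with arbitrary trees. By the first result, $E$ is an
Elgot monad. Each tree has only countably many leaves, so by the second result,
$E$ and all its quotient monads are iteratable.

The \emph{shape} $|u|$ of a tree $u$ is obtained by changing every label $\sbb$
to $\sa$. Call $u$ \emph{marked} if it has a subtree of the form $\sa(w,w,\bot)$
or $\sbb(w,w,\bot)$. We define an equivalence relation by
\[
  u\approx v\quad\text{iff}\quad
  u=v,\ \text{ or $u$ and $v$ are both marked and $|u|=|v|$,}
\]
and extend it pointwise to Kleisli morphisms.

\begin{lemma}\label{lem:cong}
Let $f\approx g$ and $u\approx v$. Then $f^\star u\approx g^\star v$ and
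$f^\dagger\approx g^\dagger$, whenever these are well-typed.
\end{lemma}

\begin{proof}
Taking shapes commutes with substitution and, being strict and continuous, with
least solutions. So the trees to be compared have the same shape, and we need
only show that they are equal or both marked. Note that a tree is marked as soon
as one of its subtrees is a substitution instance of a marked tree.

If $u\neq v$, then both are marked, and hence so are $f^\star u$ and $g^\star v$.
Suppose $u=v$. If $f$ and $g$ agree on the variables of $u$, then
$f^\star u=g^\star v$. Otherwise, $f(x)$ and $g(x)$ are both marked for some
variable $x$ of $u$, and they are subtrees of $f^\star u$ and $g^\star v$,
respectively.

For iteration, say that $x$ \emph{calls} $x'$ if $x'$ occurs in $f(x)$, or
equivalently in $g(x)$. If $f$ and $g$ agree on all variables reachable from $x$
by zero or more calls, then $f^\dagger(x)=g^\dagger(x)$. Otherwise, $f(x')$ and
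$g(x')$ are both marked for some reachable $x'$. Then $f^\dagger(x)$ is marked,
as its subtree $f^\dagger(x')$ is an instance of $f(x')$; likewise for $g$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is an iteratable monad $S$ on $\Set$ that is an iteration-congruent retract
of a guarded iterative monad but carries no Elgot monad structure.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cong}, $SX=EX/{\approx}$ is a monad and the quotient map
$\pi\colon E\to S$ is a monad morphism. Define $\kappa\colon SX\to EX$ by
$\kappa(\pi u)=|u|$ if $u$ is marked and $\kappa(\pi u)=u$ otherwise. Shapes of
marked trees are marked, so $\pi\kappa=\id$. Let $\rho\colon E^\nu\to E$ and
$\upsilon$ be given by Theorem~\ref{thm:A}. Then $\pi\rho$ and $\upsilon\kappa$
satisfy (R1) and (R2). They satisfy (R3) because $\rho f\approx\rho g$ implies
$\rho f^\ddagger=(\rho f)^\dagger\approx(\rho g)^\dagger=\rho g^\ddagger$.

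Suppose that some operator $(-)^\circ$ makes $S$ an Elgot monad. Let
$X=\{x_1,x_2\}$ and define $e\colon X\to S(\{y\}+X)$ by
\[
  e(x_1)=\pi\,\sa(x_1,x_2,y),\qquad e(x_2)=\pi\,\sbb(x_1,x_2,y).
\]
Write $e^\circ(x_i)=\pi u_i$. By the fixpoint law, $u_1\approx\sa(u_1,u_2,y)$ and
$u_2\approx\sbb(u_1,u_2,y)$. Hence $u_1$ and $u_2$ have a common shape $w$, and
$w=\sa(w,w,y)$. This tree has no $\bot$-leaf, so the $u_i$ are unmarked and both
equivalences are equalities. Substituting $\bot$ for $y$ in $u_i$ therefore gives
trees $v_i$ with
\[
  v_1=\sa(v_1,v_2,\bot),\qquad v_2=\sbb(v_1,v_2,\bot).
\]
These are distinct and their only subtrees are $v_1$, $v_2$ and $\bot$. So they
are unmarked, and $\pi v_1\neq\pi v_2$. Let $e_0\colon X\to S(\emptyset+X)$ arise
from $e$ by the same substitution. By the naturality law,
$e_0^\circ(x_i)=\pi v_i$, so $e_0^\circ$ is not constant.

On the other hand, let $h\colon X\to\{x\}$ be the unique map and put
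$d(x)=\pi\,\sa(x,x,\bot)=\pi\,\sbb(x,x,\bot)$. Then $dh=S(\id+h)\,e_0$. By
uniformity, $e_0^\circ=d^\circ h$ is constant, a contradiction.
\end{proof}

\section{Related Work}\label{sec:related}

The characterization is due to Goncharov, Schr\"oder, Rauch and
Pir\'og~\cite{GSRP19}, as are the maps $\rho$ and $\upsilon$,
equations~\eqref{eq:rho}, and the operator of Theorem~\ref{thm:B}. They also use
the coalgebra $c$, and express lifting through it. What we add to their proof is
Lemma~\ref{lem:exchange} and the deduction of both preservation properties from
it. This replaces their Proposition~5.1 and the two calculations in the proof of
their Theorem~5.7. In addition, Section~\ref{sec:res} proves directly the one case
of their Theorem~4.3 that is needed, and Theorem~\ref{thm:B} does the work that
their Theorems~5.2, 5.4 and~5.6 do for the characterization. Their intermediate
results are more general than ours and have other uses.

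Solving guarded equations by corecursion goes back to Moss~\cite{Moss01} and Aczel
et al.~\cite{AAMV03}; Proposition~\ref{prop:solve} is an instance of Uustalu's
solution theorem~\cite{Uustalu03}. Deriving laws from uniqueness of solutions is
Elgot's method~\cite{Elgot75}. That nested loops commute is a familiar consequence
of the codiagonal law in iteration theories~\cite{BE93}, and the derivation of
dinaturality that we bypass is due to \'Esik and Goncharov~\cite{EG16}.
Iteration-preserving morphisms out of resumption monads also arise from the
universal properties established by Goncharov et al.~\cite{GSRJ18} and by Levy and
Goncharov~\cite{LG19}. Those are broader theorems, and we do not use them.

Theorem~\ref{thm:counter} reflects a phenomenon known in the finitary setting.
\'Esik~\cite{Esik88} showed that uniformity does not follow from the equational
laws of iteration, and the device of identifying terms only on a diagonal belongs
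to that line of work. Ad\'amek, Milius and Velebil~\cite{AMV11} showed that Elgot
theories are monadic over finitary endofunctors, in contrast to the situation over
signatures. This parallels the distinction between natural and arbitrary sections.
Our example has to exclude every iteration operator, not just the induced one,
which is the purpose of the parameter $y$. We know of no earlier correction of~(B).

\section{Conclusions and Further Work}\label{sec:concl}

One exchange of loops shows that an iteratable Elgot monad is a retract of its
resumption transform. Conversely, a retract of a guarded iterative monad always
inherits the fixpoint, naturality and codiagonal laws. It inherits uniformity when
the section is natural, and may otherwise fail to be an Elgot monad at all. We
have not treated the second characterization in~\cite{GSRP19}, by algebras for
$(-)^\nu$. We also leave open the problem of axiomatizing the retracts with
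arbitrary sections.

\end{document}
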